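\documentclass[reqno,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{propo}[lemm]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[lemm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\be}{\mathbf{e}}

\title[Stability of a sum of solitary waves for ZK: a short proof]{A short proof of the asymptotic stability of a sum of solitary waves for the Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pilod and Valet on the orbital and asymptotic stability of two well-ordered solitary waves of the Zakharov-Kuznetsov equation. Dimensions two and three are treated together, and the dependence on the difference of the velocities is explicit.

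The velocities are never modulated, and there is no induction on the waves. By integrating a monotonicity formula along a broken line, we show that the solution concentrates near the two centers. The Liouville property around one solitary wave, which we quote as in the original proof, then applies directly to weak limits.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Zakharov-Kuznetsov equation}
We study real-valued solutions of the Zakharov-Kuznetsov (ZK) equation
\begin{equation}\label{ZK}
\partial_t u+\partial_x(\Delta u+u^2)=0,\qquad t\in\R,\quad \bx=(x,\by)\in\R\times\R^{d-1},\quad d\in\{2,3\}.
\end{equation}
This model for ion-acoustic waves in a magnetized plasma goes back to \cite{ZK} and was justified in \cite{LLS}. Its flow commutes with translations and with the scaling $u\mapsto c\,u(c^{3/2}t,c^{1/2}\bx)$, and it preserves the mass and the energy
\[
M(u)=\int u^2,\qquad E(u)=\int\Big(\frac12|\nabla u|^2-\frac13u^3\Big).
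\]

We use the Cauchy theory in the form given by Molinet and Pilod \cite[Theorem 1.1]{MP15} for $d=2$ and by Herr and Kinoshita \cite[Theorem 1.1]{HK} for $d=3$. For every $B>0$ there is $T>0$ such that each datum of $H^1$ norm at most $B$ generates exactly one solution in the Bourgain space $X_T=X^{1,b}_T$ (for some $b>\frac12$), and these solutions are bounded in $X_T$. About $X_T$ we only need to know that it is a Hilbert space continuously embedded in $C([-T,T]:H^1)$. By the conservation laws, the solutions are global and bounded in $H^1$ in terms of $B$. They depend continuously on the data, and data in $H^\infty$ give solutions in $H^\infty$ \cite{Fam,MP15}. The word \emph{solution} always refers to this flow.

\subsection{Solitary waves}
Let $Q\in H^1$ be the positive radial solution of $-\Delta Q+Q-Q^2=0$. It is unique, smooth and strictly decreasing in $|\bx|$, and
\begin{equation}\label{decayQ}
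|\partial^pQ(\bx)|\le C_p\,e^{-|\bx|},\qquad p\in\mathbb N^d;
\end{equation}
see \cite{GNN,Kwo}. For $c>0$, the profile $Q_c(\bx)=cQ(\sqrt c\,\bx)$ has mass $c^{2-d/2}M(Q)$ and generates the solitary wave $Q_c(x-ct,\by)$.

These waves are orbitally stable by a theorem of de Bouard \cite{deB}. Their asymptotic stability is due to C\^ote, Mu\~noz, Pilod and Simpson \cite{CMPS} for $d=2$ and to Farah, Holmer, Roudenko and Yang \cite{FHRY} for $d=3$. As in the work of Martel and Merle \cite{MM01} on the generalized KdV (gKdV) equations, both papers establish a Liouville property: a solution which stays close to a solitary wave, and localized around it, is a solitary wave. In both dimensions its proof involves a spectral condition that is verified numerically; see also the recent paper \cite{HR}.

\subsection{Sums of solitary waves}
Martel, Merle and Tsai \cite{MMT} proved the orbital and asymptotic stability of well-ordered sums of solitons for subcritical gKdV. For ZK, the orbital stability of such sums was obtained in \cite{CMPS} when $d=2$, and solutions converging to them were constructed in \cite{Va}. Pilod and Valet \cite{PV} then proved asymptotic stability for $d=2,3$. They also tracked the dependence on the difference of the velocities, in view of their work on collisions \cite{PV2}. The purpose of this paper is to give a simpler proof of their theorem, which we state as follows.

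\begin{theo}\label{main}
Let $d\in\{2,3\}$ and $0<\underline c<\bar c$. There are $k,A>0$, depending only on $\underline c$ and $\bar c$, with the following property. Let $\underline c<c_2^0<c_1^0<\bar c$ with $\sigma:=c_1^0-c_2^0<\underline c$, and let $\alpha,Z>0$ satisfy
\begin{equation}\label{small}
\delta:=\alpha+e^{-\frac18\sqrt{\underline c}Z}\le k\sigma .
\end{equation}
Let $u$ be a solution of \eqref{ZK} such that, for some points $\bz_i^0=(z_i^0,\omega_i^0)\in\R\times\R^{d-1}$,
\[
\Big\|u(0)-\sum_{i=1}^2Q_{c_i^0}(\cdot-\bz_i^0)\Big\|_{H^1}<\alpha,\qquad z_1^0-z_2^0>Z .
\]
Then there exist $c_i^+>0$ and $\bz_i=(z_i,\omega_i)\in C^1(\R_+:\R^d)$, $i=1,2$, such that the remainder $\eta(t):=u(t)-\sum_iQ_{c_i^+}(\cdot-\bz_i(t))$ satisfies:
\begin{itemize}
\item[(i)] (Orbital stability) for all $t\ge0$,
\begin{gather}
\|\eta(t)\|_{H^1}+\sum_{i=1}^2\big(|\dot z_i(t)-c_i^+|+|\dot\omega_i(t)|+|c_i^+-c_i^0|\big)\le A\delta,\label{main:bound}\\
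z_1(t)-z_2(t)\ge\tfrac12(Z+\sigma t);\label{main:sep}
\end{gather}
\item[(ii)] (Asymptotic stability) as $t\to+\infty$,
\[
\|\eta(t)\|_{H^1(x>\frac1{100}\underline ct)}\to0\qquad\text{and}\qquad(\dot z_i(t),\dot\omega_i(t))\to(c_i^+,0),\quad i=1,2.
\]
\end{itemize}
\end{theo}

\begin{rema}
Theorem 1.1 of \cite{PV} asserts the existence of $C^1$ velocities $c_i(t)$ tending to $c_i^+$. It is obtained by taking $c_i(t)\equiv c_i^+$, and the exponent $\frac1{32}$ in its orbital estimates is improved to $\frac18$.
\end{rema}

\begin{rema}\label{rema:printed}
Two points in the printed statement of \cite[Theorem 1.1]{PV} need to be amended.

(a) The bound on $|c_i(t)-c_i^0|$ is printed as $A\alpha$, with no term in $Z$. In that form it is false, as we show in Appendix \ref{app}. Estimate \eqref{main:bound} gives it with the right-hand side that \cite{PV} states for $|c_i^+-c_i^0|$.

(b) The hypotheses in \cite{PV} are $\sigma<\min\{1,\underline c\}$, $\alpha<k\sigma$ and $Z>K|\ln\sigma|$. With suitable constants, they imply \eqref{small} when $\underline c<1$, and more generally when $\sigma$ stays away from $1$. As $\sigma\to1$ they no longer separate the waves at all, whereas the proof in \cite{PV} requires $Z$ to be large (see Proposition 2.2 there), as does ours. The threshold should be read as $K(1+|\ln\sigma|)$, as in \cite[Remark 1.3]{PV}, and then \eqref{small} always follows.
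\end{rema}

\subsection{Outline of the proof}
We quote the same three results as \cite{PV}: the Cauchy theory, the coercivity of the linearized operator (Proposition \ref{coer}) and the Liouville property around one wave (Theorem \ref{liouville}). We use no result proved in \cite{PV}, and we do not invoke the stability theorems for one wave.

For the orbital stability, we keep the velocities fixed and modulate only the centers. Let $\mu$ be the mass that has crossed, from right to left, a line running between the waves. Up to small errors, monotonicity gives $\mu\ge0$, and the conservation laws bound the square of the error by $-\sigma\mu+C\mu^2$. This is nonpositive as long as $\mu\le\sigma/C$, which explains \eqref{small}. The quadratic estimate on the velocities and the Abel resummation of \cite{MMT,PV} are not needed. The localized mass and the functional come from \cite{MMT}; see also \cite{MM11} for nearly equal velocities. Fixed velocities were used for trains of peakons by El Dika and Molinet \cite{EM}, and the sign of the transfer between two waves is exploited in a similar way by B\'ethuel, Gravejat and Smets \cite{BGS}.

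The main simplification concerns the asymptotic stability. In \cite{PV}, a limit profile is built in seven steps around the first wave, and again around the second by using the result for the first. Further arguments cover the region behind the waves and the case $d=3$. Here all this is replaced by one estimate on $u$ itself (Proposition \ref{conc}): to the right of a slow line, $u$ is eventually small in $H^1$ outside two large balls. The reason is that, within any gap delimited by the waves, any point can be joined to the \emph{left end} of the gap at \emph{every} sufficiently late time, by a broken line along which a localized energy almost decreases. Comparing with the upper limit at the left end shows that the gap empties.

It follows that weak limits around either wave decay exponentially, and so they are solitary waves. Monotonicity identifies the limiting velocities and shows that the localized $H^1$ norm of $\eta$ has a limit. Local smoothing shows that this limit is zero.

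The monotonicity formulas rest on Kato's identity \cite{Ka}. They are due to Martel and Merle for gKdV \cite{MM01,MM08}, and their oblique version for ZK is due to \cite{CMPS}. Closest to Proposition \ref{conc} are the observation of \cite{FHRY} that, behind a single wave, two lines of different slopes asymptotically trap the same mass, and the use of lines joining two waves in \cite{MMT,PV}.

Section \ref{sec:prop} collects the tools. Section \ref{sec:orb} proves the orbital stability with fixed velocities, and Section \ref{sec:asy} completes the proof of Theorem \ref{main}.

\subsection{Notation and normalization}
The constants in $C$, $\lesssim$ and $O(\cdot)$ depend only on $\underline c$ and $\bar c$. In particular they do not depend on $k$, which is taken small in terms of them. We write $\langle f,g\rangle=\int fg$ and denote by $\be_1,\dots,\be_d$ the canonical basis of $\R^d$.

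We rescale so that the second velocity equals $1$. This replaces $\sigma$ by $\sigma/c_2^0<1$ and $Z$ by $(c_2^0)^{1/2}Z\ge\sqrt{\underline c}Z$, and it changes norms by bounded factors. Dropping the superscript on the velocities, we may thus assume from now on that
\[
c_2=1,\qquad c_1=1+\sigma,\qquad 0<\sigma<1,\qquad \delta=\alpha+e^{-Z/8}\le k\sigma .
\]
Note that $Z$ is large when $k$ is small. It suffices to prove the convergence in (ii) on $\{x>2\beta_0t\}$, where $\beta_0=\underline c/(200\bar c)$.

The pair $(\kappa,\beta)$ always stands for $(\frac12,\frac45)$ or $(\frac12\sqrt{\beta_0},\beta_0)$. In both cases $\kappa\le\frac12$ and $3\kappa^2<\beta\le\frac45$. The weight $\psi(s)=(1+e^{-\kappa s})^{-1}$ satisfies
\begin{equation}\label{psi}
\psi(s)=1-\psi(-s)\le e^{\kappa s},\qquad 0<\psi'(s)\le e^{-\kappa|s|},\qquad|\psi''|\le\kappa\psi',\qquad|\psi'''|\le\kappa^2\psi' .
\end{equation}

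\section{Properties of a solution close to the sum of two solitary waves}\label{sec:prop}

\subsection{The linearized operator and the flow}
The first statement is the coercivity estimate of Weinstein \cite{We} (see also \cite{Kwo}), which holds because the equation is $L^2$-subcritical.

\begin{propo}[\cite{We}]\label{coer}
There is $\lambda>0$ such that, for all $c\in[1,2]$ and $f\in H^1$,
\[
\int\big(|\nabla f|^2+cf^2-2Q_cf^2\big)\ge\lambda\|f\|_{H^1}^2-\lambda^{-1}\big(\langle f,Q_c\rangle^2+|\langle f,\nabla Q_c\rangle|^2\big).
\]
\end{propo}

Next we deduce weak continuity from uniqueness, by the argument of \cite{GM} and \cite[Section 6]{MP12}.

\begin{lemm}\label{weak}
If $u_n$ and $\tilde u$ are solutions and $u_n(0)\rightharpoonup\tilde u(0)$ in $H^1$, then $u_n(t)\rightharpoonup\tilde u(t)$ in $H^1$ for all $t\in\R$.
\end{lemm}

\begin{proof}
All these solutions are bounded in $H^1$ by some $B$, uniformly in time. Hence $(u_n)$ is bounded in the corresponding space $X_T$. Let $w$ be the weak limit in $X_T$ of a subsequence. Along it, $u_n(t)\rightharpoonup w(t)$ in $H^1$ for $|t|\le T$. By Rellich's theorem and dominated convergence, $u_n^2\to w^2$ in $L^1_{loc}([-T,T]\times\R^d)$. So $w$ solves \eqref{ZK}, and $w=\tilde u$ by uniqueness. This proves the claim for $|t|\le T$, and we iterate.
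\end{proof}

\subsection{Modulation of the centers}
Given two points $\bz_i=(z_i,\omega_i)$, possibly depending on time, we set
\[
R_i=Q_{c_i}(\cdot-\bz_i),\qquad R=R_1+R_2,\qquad\epsilon=u-R,\qquad U_i(t)=u(t,\cdot+\bz_i).
\]
If $z_1-z_2\ge Z/2$, then \eqref{decayQ} gives, for fixed multi-indices $p$ and $q$,
\begin{equation}\label{inter}
|\partial^pR_1\,\partial^qR_2|\lesssim e^{-|\bx-\bz_1|-|\bx-\bz_2|}\le\delta^2e^{-|\bx-\bz_1|/2}.
\end{equation}
We call $\bz_1,\bz_2$ \emph{centers} at time $t$ if
\begin{equation}\label{orth}
\langle U_i(t),\nabla Q_{c_i}\rangle=0,\qquad i=1,2 .
\end{equation}

\begin{lemm}\label{mod}
\emph{(a)} There are centers at time $0$ with $|\bz_i(0)-\bz_i^0|+\|\epsilon(0)\|_{H^1}\lesssim\delta$.

\emph{(b)} Centers at a time $t_0$ which satisfy $\|\epsilon\|_{H^1}\le\sqrt k$ and $z_1-z_2\ge Z/2$ extend uniquely to continuous curves of centers near $t_0$. These curves are $C^1$, and at time $t_0$,
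\begin{align}
|\dot\bz_i-c\,\be_1|&\lesssim\big|\langle\Delta U_i-cU_i+U_i^2,\partial_x\nabla Q_{c_i}\rangle\big|\quad\text{for every }c\in\R,\label{ode}\\
|\dot\bz_i-c_i\be_1|&\lesssim\|\epsilon\|_{H^1}+\delta^2.\label{ode2}
\end{align}
\end{lemm}

\begin{proof}
The map $\Phi_i(t,\bz)=\langle u(t,\cdot+\bz),\nabla Q_{c_i}\rangle$ is $C^1$, because $u\in C^1(\R:H^{-2})$, and its second derivatives in $\bz$ are bounded. Let $\lambda_i=\|\partial_xQ_{c_i}\|_{L^2}^2$. For any points with $z_1-z_2\ge Z/2$, radial symmetry and \eqref{inter} give
\[
\Phi_i(t,\bz_i)=O(\|\epsilon\|_{H^1}+\delta^2),\qquad D_\bz\Phi_i(t,\bz_i)=\lambda_i\,\mathrm{Id}+O(\|\epsilon\|_{H^1}+\delta^2).
\]
Hence $\bz\mapsto\bz-\lambda_i^{-1}\Phi_i(0,\bz)$ is a contraction of a ball of radius $C\delta$ around $\bz_i^0$, which proves (a). The curves in (b) are given by the implicit function theorem. For any $c$,
\[
\partial_tU_i=(\dot\bz_i-c\,\be_1)\cdot\nabla U_i-\partial_x(\Delta U_i-cU_i+U_i^2).
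\]
Differentiating \eqref{orth} and inverting $D_\bz\Phi_i$ gives \eqref{ode}. For $c=c_i$, the equation of $Q_{c_i}$ and \eqref{inter} then give \eqref{ode2}.
\end{proof}

\subsection{Almost monotonicity of the mass and the energy}
Fix a direction $\nu=(1,\theta)\in\R\times\R^{d-1}$ with $|\theta|\le1$. For $a\in\R$, with $\psi$ and $\psi'$ evaluated at $\nu\cdot\bx-a$, let
\begin{align*}
I(t,a)&=\int u^2\psi,& J(t,a)&=\int\Big(u^2+|\nabla u|^2-\frac23u^3\Big)\psi,\\
D_1(t,a)&=\int(u^2+|\nabla u|^2)\psi',& D_2(t,a)&=D_1(t,a)+\int|\nabla^2u|^2\psi'.
\end{align*}
The errors are measured by $\rho(t,a)=\sum_ie^{-\kappa|\nu\cdot\bz_i(t)-a|}$.

\begin{lemm}\label{mono}
Assume that $\|\epsilon\|_{H^1}\le\sqrt k$ on $[s,t]$, for some continuous curves $\bz_i$. Then, on $[s,t]\times\R$,
\begin{equation}\label{mono:a}
\partial_aJ\le-\tfrac12D_1+C\rho .
\end{equation}
Moreover, for every Lipschitz function $a$ on $[s,t]$ with $3\kappa^2\le\dot a\le3$,
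\begin{align}
I(t,a(t))&\le I(s,a(s))+C\int_s^t\rho(\tau,a(\tau))\,d\tau,\label{mono:I}\\
J(t,a(t))+\frac{\kappa^2}2\int_s^tD_2(\tau,a(\tau))\,d\tau&\le J(s,a(s))+C\int_s^t\rho(\tau,a(\tau))\,d\tau.\label{mono:J}
\end{align}
\end{lemm}

\begin{proof}
We may assume that $u$ takes values in $H^\infty$, with $\|\epsilon\|_{H^1}\le2\sqrt k$. The general case follows by continuous dependence and, for the term $D_2$, lower semicontinuity.

Write $\|f\|_*^2=\int|f|^2\psi'$. Since $\kappa|\nu|\le1$, \eqref{decayQ} and \eqref{psi} give $R^2\psi'\lesssim\rho$. By the embedding $H^1\subset L^4$ and $|\psi''|\le\kappa\psi'$,
\[
\|uf\|_*^2\lesssim\|\epsilon\|_{L^4}^2\big\|f\sqrt{\psi'}\big\|_{L^4}^2+\rho\|f\|_{L^2}^2\lesssim k\big(\|f\|_*^2+\|\nabla f\|_*^2\big)+\rho\|f\|_{L^2}^2 .
\]
As $\|u\|_{H^1}\lesssim1$, we obtain $\|u^2\|_*^2\lesssim kD_1+\rho$ and $\|u\nabla u\|_*^2\lesssim kD_2+\rho$. The Cauchy-Schwarz inequality then yields
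\begin{equation}\label{cubic}
\int|u|^3\psi'\lesssim\sqrt kD_1+\sqrt{\rho D_1},\qquad
\int\big(|u||\nabla u|^2+u^2|\Delta u|\big)\psi'\lesssim\sqrt kD_2+\sqrt{\rho D_2}.
\end{equation}
Since $\partial_aJ=-D_1+\frac23\int u^3\psi'$, this proves \eqref{mono:a}.

The linear part of the equation and the motion of the weight contribute through
\begin{align*}
B(f)&:=-2\int f\,\partial_x\Delta f\,\psi-\dot a\int f^2\psi'\\
&=-\int\big(3(\partial_xf)^2+|\nabla_\by f|^2+2\,\partial_xf\;\theta\cdot\nabla_\by f\big)\psi'-\int f^2\big(\dot a\psi'-|\nu|^2\psi'''\big).
\end{align*}
The first bracket is at least $\frac12|\nabla f|^2$ and the second is at least $\kappa^2\psi'$. Thus $B(f)\le-\kappa^2(\|f\|_*^2+\|\nabla f\|_*^2)$. Using \eqref{ZK} and integrating by parts, we find along $a(\tau)$
\begin{align*}
\frac{dI}{d\tau}&=B(u)+\frac43\int u^3\psi',\\
\frac{d(J-I)}{d\tau}&=\sum_{j=1}^dB(\partial_ju)+\int\Big(4u\,\partial_xu\;\nu\cdot\nabla u-2u^2\Delta u+\frac23\dot au^3-u^4\Big)\psi'.
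\end{align*}
We drop $-u^4$ and apply \eqref{cubic} and Young's inequality. For small $k$ this gives $\frac{dI}{d\tau}\le C\rho$ and $\frac{dJ}{d\tau}\le-\frac{\kappa^2}2D_2+C\rho$.
\end{proof}

\section{Quantified orbital stability}\label{sec:orb}

\subsection{Bootstrap setting}
For $C^1$ curves of centers, let
\[
N(t)=\|\epsilon(t)\|_{H^1}+\sum_i|\dot\bz_i(t)-c_i\be_1|.
\]
The goal of this section is the following version of Theorem \ref{main} (i).

\begin{propo}\label{orb}
There are $C^1$ curves of centers on $\R_+$ which satisfy \eqref{main:sep} and $N(t)\lesssim\delta$ for all $t\ge0$.
\end{propo}

Lemma \ref{mod} provides such curves for small times, with $N(0)\lesssim\delta$. Suppose that they exist on $[0,T]$ and that
\begin{equation}\label{boot}
N(t)\le\sqrt k\,\sigma\quad\text{on }[0,T].
\end{equation}
Then the line $m(t)=\frac12(z_1^0+z_2^0)+(1+\frac\sigma2)t$ separates the waves:
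\begin{equation}\label{sep}
\min\{z_1(t)-m(t),\,m(t)-z_2(t)\}\ge\frac Z2-1+\frac{\sigma t}4 .
\end{equation}
In particular, \eqref{main:sep} holds on $[0,T]$.

\begin{propo}\label{apriori}
If \eqref{boot} holds, then $\|\epsilon(t)\|_{H^1}\lesssim\delta$ on $[0,T]$.
\end{propo}

\begin{proof}[Proof of Proposition \ref{orb}, assuming Proposition \ref{apriori}]
By \eqref{ode2}, the bound \eqref{boot} improves to $N\le C\delta\le Ck\sigma\le\frac12\sqrt k\,\sigma$. Let $T^\star$ be the supremum of the admissible $T$. If $T^\star$ were finite, the curves, being Lipschitz, would extend to $T^\star$. By Lemma \ref{mod} (b) they would extend beyond $T^\star$, with \eqref{boot} preserved by continuity. Hence $T^\star=+\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{apriori}}
We take $\kappa=\frac12$ and $\nu=\be_1$, and we write $\|\epsilon\|$ for $\|\epsilon(t)\|_{H^1}$. Let $\varphi_1=\psi(x-m(t))$ and $\varphi_2=1-\varphi_1$. By \eqref{decayQ}, \eqref{psi} and \eqref{sep},
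\begin{equation}\label{tail}
R_i\varphi_j\lesssim\delta^2e^{-|\bx-\bz_i|/2}\qquad\text{for }i\ne j.
\end{equation}

\smallskip
\noindent\emph{First step: the transferred mass.} Let $M_i(t)=\int u^2\varphi_i$. By conservation of the mass,
\[
\mu:=M_1(0)-M_1(t)=M_2(t)-M_2(0).
\]
By \eqref{tail}, $M_i(t)=M(Q_{c_i})+2\langle\epsilon,R_i\rangle+O(\|\epsilon\|^2+\delta^2)$. In particular $M_i(0)=M(Q_{c_i})+O(\delta)$, so that
\begin{equation}\label{mu1}
|\mu|\lesssim\|\epsilon\|+\delta\lesssim\sqrt k\,\sigma,\qquad|\langle\epsilon,R_i\rangle|\lesssim|\mu|+\delta+\|\epsilon\|^2 .
\end{equation}
Next, $M_1(t)=I(t,m(t))$, and $\rho(\tau,m(\tau))\lesssim\delta^2e^{-\sigma\tau/8}$ by \eqref{sep}. Hence \eqref{mono:I} gives $-\mu\le C\delta^2/\sigma$. Whatever the sign of $\mu$, it follows that
\begin{equation}\label{mu2}
-\sigma\mu\le-\sigma|\mu|+C\delta^2 .
\end{equation}

\smallskip
\noindent\emph{Second step: the energy.} Let $w=c_1\varphi_1+c_2\varphi_2$ and $W(t)=2E(u)+\int wu^2$. By conservation of the energy, $W(t)-W(0)=-\sigma\mu$. We expand $W$ at $u=R+\epsilon$. The linear term is twice the scalar product of $\epsilon$ with
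\[
-\Delta R+wR-R^2=\sigma(R_2\varphi_1-R_1\varphi_2)-2R_1R_2,
\]
which is $O(\delta^2)$ in $L^2$ by \eqref{inter} and \eqref{tail}. The same two bounds control the interactions in the term of order zero. Thus
\[
W(t)=\sum_i(2E+c_iM)(Q_{c_i})+H+O(\delta^2+\|\epsilon\|^3),\qquad H:=\int\big(|\nabla\epsilon|^2+w\epsilon^2-2R\epsilon^2\big).
\]
Subtracting the same identity at time $0$, where $H=O(\delta^2)$, and using \eqref{mu2}, we get
\begin{equation}\label{Hup}
H\le-\sigma|\mu|+C(\delta^2+\|\epsilon\|^3).
\end{equation}

\smallskip
\noindent\emph{Third step: coercivity.} We use the usual localization formula. Let $\vartheta(x)$ equal $0$ for $x\le m+\frac Z8$, equal $\frac\pi2$ for $x\ge m+\frac Z4$, and be affine in between. With $\chi_1=\sin\vartheta$ and $\chi_2=\cos\vartheta$,
\[
\sum_i|\nabla(\chi_i\epsilon)|^2=|\nabla\epsilon|^2+(\vartheta')^2\epsilon^2,\qquad|\vartheta'|\lesssim Z^{-1}.
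\]
We have $w\ge c_2$ everywhere and $w\ge c_1-e^{-Z/16}$ on the support of $\chi_1$. In view of \eqref{sep}, $w-2R\ge c_i-2R_i-CZ^{-1}$ on the support of $\chi_i$. Also, $(1-\chi_i)R_i$ and $(1-\chi_i)\nabla R_i$ are $O(Z^{-1})$ in $L^2$. Proposition \ref{coer}, applied to each $\chi_i\epsilon$, therefore gives
\[
H\ge(\lambda-CZ^{-1})\|\epsilon\|^2-C\sum_i\big(\langle\epsilon,R_i\rangle^2+|\langle\epsilon,\nabla R_i\rangle|^2\big).
\]
By \eqref{orth} and \eqref{inter}, $\langle\epsilon,\nabla R_i\rangle=O(\delta^2)$. Combining this with \eqref{mu1} and \eqref{Hup}, we arrive at
\[
\frac\lambda2\|\epsilon\|^2\le|\mu|\,(C|\mu|-\sigma)+C\delta^2+C\|\epsilon\|^3 .
\]
For small $k$, the first term on the right is nonpositive by \eqref{mu1}, and the last one is absorbed on the left. \qed

\section{Asymptotic stability}\label{sec:asy}

From now on the centers are those of Proposition \ref{orb}. Lemma \ref{mono} applies on $\R_+$, and $I$ and $J$ are bounded. For every $\nu=(1,\theta)$ with $|\theta|\le1$, we have
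\begin{equation}\label{speed}
|\nu\cdot\dot\bz_i(t)-c_i|\le\frac\sigma{10},\qquad t\ge0 .
\end{equation}

\subsection{Proof of Theorem \ref{main}}
We use the Liouville property in the following form.

\begin{theo}[\cite{CMPS,FHRY}]\label{liouville}
Let $d\in\{2,3\}$. There is $\alpha_0>0$ with the following property. Let $\tilde u$ be a solution of \eqref{ZK}. Assume that, for some $\bp:\R\to\R^d$, some $C_0<\infty$, and all $t\in\R$ and $r>0$,
\[
\|\tilde u(t,\cdot+\bp(t))-Q\|_{H^1}\le\alpha_0,\qquad\|\tilde u(t,\cdot+\bp(t))\|_{H^1(|\bx|>r)}^2\le C_0e^{-r/16}.
\]
Then $\tilde u(t,\bx)=Q_c(\bx-\ba-ct\be_1)$ for some $c>0$ and $\ba\in\R^d$.
\end{theo}

For $d=2$ this is contained in \cite[Theorem 1.2]{CMPS}. The exponential decay in $x$ of $\int\tilde u^2(t,\bx+\bp(t))\,d\by$ assumed there follows from the trace inequality. For $d=3$ it is contained in \cite[Proposition 2.7]{FHRY}, the smoothness of $\tilde u$ being provided by \cite[Lemma 2.10]{FHRY}. These are the results quoted in \cite[Theorems 4.2 and 5.1]{PV}.

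Our key estimate is the following one. It is proved in Subsection \ref{sec:conc}.

\begin{propo}[Concentration near the centers]\label{conc}
For $r>0$, let
\[
\Omega(t,r)=\{\bx:\ x\ge\beta t,\ |\bx-\bz_1(t)|\ge5r,\ |\bx-\bz_2(t)|\ge5r\}.
\]
Then $\displaystyle\limsup_{t\to+\infty}\|u(t)\|_{H^1(\Omega(t,r))}^2\lesssim\sigma^{-1}e^{-\kappa r}$.
\end{propo}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{conc}]
\emph{First step: weak limits are centered solitary waves.} Fix $i$, and suppose that $t_n\to+\infty$ and $U_i(t_n)\rightharpoonup\tilde u_0$ in $H^1$. Let $\tilde u$ be the solution with datum $\tilde u_0$. By the Arzel\`a-Ascoli theorem, we may assume that $\bz_i(t_n+t)-\bz_i(t_n)\to\bp(t)$ for all $t\in\R$. Lemma \ref{weak} then gives
\[
U_i(t_n+t)\rightharpoonup\tilde u(t,\cdot+\bp(t))\quad\text{in }H^1,\qquad t\in\R .
\]
The other wave escapes to infinity, so $\|\tilde u(t,\cdot+\bp(t))-Q_{c_i}\|_{H^1}\lesssim\delta$ by Proposition \ref{orb}. Now take $(\kappa,\beta)=(\frac12,\frac45)$. By \eqref{speed}, any fixed annulus $\{r<|\bx-\bz_i(\tau)|<r'\}$ lies in $\Omega(\tau,r/5)$ for large $\tau$. By Proposition \ref{conc} and weak lower semicontinuity,
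\[
\|\tilde u(t,\cdot+\bp(t))\|_{H^1(|\bx|>r)}^2\lesssim\sigma^{-1}e^{-r/10},\qquad t\in\R,\ r>0 .
\]
Since $10\sqrt{c_i}<16$, Theorem \ref{liouville} applies after rescaling $c_i$ to $1$. Thus $\tilde u_0=Q_c(\cdot-\ba)$ for some $c>0$ and $\ba\in\R^d$. Passing to the limit in \eqref{orth}, we get
\[
0=\langle\tilde u_0,\ba\cdot\nabla Q_{c_i}\rangle=\int_{\ba\cdot\bx>0}\big(Q_c(\bx-\ba)-Q_c(\bx+\ba)\big)\,\ba\cdot\nabla Q_{c_i}(\bx)\,d\bx .
\]
If $\ba\ne0$ the integrand is negative, because $Q$ is radially decreasing. Hence $\tilde u_0=Q_c$.

\smallskip
\noindent\emph{Second step: the limiting velocities.} In the rest of the proof, $(\kappa,\beta)=(\frac12\sqrt{\beta_0},\beta_0)$ and $\nu=\be_1$. Letting $r\to\infty$ in Proposition \ref{conc}, we see that for $l\in\{0,1\}$, $\gamma_1,\gamma_2>0$ and $t_n\to+\infty$,
\begin{equation}\label{locglob}
U_i(t_n)\to Q_{\gamma_i}\text{ in }H^l_{loc},\ i=1,2\quad\Longrightarrow\quad
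\Big\|u(t_n)-\sum_iQ_{\gamma_i}(\cdot-\bz_i(t_n))\Big\|_{H^l(x>\beta_0t_n)}\to0 .
\end{equation}
Let $v_1=1+\frac\sigma2$ and $v_2=2\beta_0$. The weights $\psi(x-v_jt)$ tend to $0$ uniformly on $\{x\le\beta_0t\}$. By \eqref{speed}, $\rho(t,v_jt)$ is integrable on $\R_+$. By Lemma \ref{mono}, the bounded functions $I(t,v_jt)$ and $J(t,v_jt)$ become nonincreasing after adding $C\int_t^\infty\rho(\tau,v_j\tau)\,d\tau$. So they have limits as $t\to+\infty$.

By the first step, every sequence of times tending to $+\infty$ has a subsequence along which $U_i\rightharpoonup Q_{\gamma_i}$ in $H^1$ for $i=1,2$ and some $\gamma_i>0$. Rellich's theorem and \eqref{locglob} with $l=0$ give
\[
\lim_{t\to+\infty}I(t,v_1t)=M(Q_{\gamma_1}),\qquad\lim_{t\to+\infty}I(t,v_2t)=M(Q_{\gamma_1})+M(Q_{\gamma_2}).
\]
Since $M(Q_c)=c^{2-d/2}M(Q)$, the numbers $\gamma_i$ do not depend on the sequence. Calling them $c_i^+$, we have proved that
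\begin{equation}\label{wconv}
U_i(t)\to Q_{c_i^+}\quad\text{weakly in $H^1$ and strongly in $L^2_{loc}$},\qquad\|\eta(t)\|_{L^2(x>\beta_0t)}\to0 .
\end{equation}
Now \eqref{ode} with $c=c_i^+$ shows that $\dot\bz_i(t)\to c_i^+\be_1$. The first step also gave $\|Q_{c_i^+}-Q_{c_i}\|_{H^1}\lesssim\delta$, whence $|c_i^+-c_i|\lesssim\delta$ by comparing the masses. Part (i) of the theorem therefore follows from Proposition \ref{orb}.

\smallskip
\noindent\emph{Third step: convergence of the gradient.} Let $\varphi=\psi(x-v_2t)$. By \eqref{wconv}, $\int\eta^2\varphi\to0$, and $\int|\eta|^3\varphi\to0$ because $\eta$ is bounded in $L^4$. We insert $u=\sum_iQ_{c_i^+}(\cdot-\bz_i)+\eta$ into $J$. The cross terms tend to $0$ by \eqref{wconv}, so
\[
J(t,v_2t)=\sum_i(M+2E)(Q_{c_i^+})+\int|\nabla\eta|^2\varphi+o(1).
\]
Hence $\int|\nabla\eta|^2\varphi$ has a limit as $t\to+\infty$, which we may compute along one sequence.

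Estimate \eqref{mono:J} on $[n,n+1]$ with $a=z_i$ gives $\int_n^{n+1}\sum_iD_2(t,z_i(t))\,dt\lesssim1$. So there are times $t_n\in[n,n+1]$ such that $U_1(t_n)$ and $U_2(t_n)$ are bounded in $H^2$ on every ball. By Rellich's theorem, $U_i(t_n)\to Q_{c_i^+}$ in $H^1_{loc}$, and \eqref{locglob} with $l=1$ shows that the limit is $0$. As $\varphi\ge\frac12$ on $\{x>2\beta_0t\}$, part (ii) is proved.
\end{proof}

\subsection{Proof of Proposition \ref{conc}}\label{sec:conc}
Fix $r>0$. For $\nu=(1,\theta)$ with $|\theta|\le1$, let $\xi_i(t)=\nu\cdot\bz_i(t)$ and
\[
\Omega_\nu(t)=\{\bx:\ \nu\cdot\bx\ge\beta t,\ |\nu\cdot\bx-\xi_1(t)|\ge r,\ |\nu\cdot\bx-\xi_2(t)|\ge r\}.
\]
In the first two steps we prove the estimate on $\Omega_\nu(t)$. In the third we cover $\Omega(t,r)$ by finitely many such sets.

\smallskip
\noindent\emph{First step: the broken line.} By \eqref{speed}, for large $t$ the condition $\bx\in\Omega_\nu(t)$ means that $\nu\cdot\bx$ lies in one of the three gaps
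\[
[\beta t,\ \xi_2(t)-r],\qquad[\xi_2(t)+r,\ \xi_1(t)-r],\qquad[\xi_1(t)+r,\ +\infty),
\]
each of length at least $2$. Let $G(t)$ be one of them and $g(t)$ its left end. Set $v=\beta$, $v=1+\frac\sigma2$ or $v=3$, respectively. Then \eqref{speed} gives $\beta\le\dot g\le v$, and
\begin{equation}\label{sides}
\begin{aligned}
\dot\xi_i&\ge v+\tfrac\sigma{10}&&\text{if $\xi_i$ lies to the right of $G$},\\
3\kappa^2+\tfrac\sigma{10}\le\dot\xi_i&\le v-\tfrac\sigma{10}&&\text{if $\xi_i$ lies to the left of $G$}.
\end{aligned}
\end{equation}
Take $s$ large and any $b\in G(s)$. For $t>s$, consider
\[
a(\tau)=\min\big\{b+v(\tau-s),\ g(t)-3\kappa^2(t-\tau)\big\},\qquad s\le\tau\le t .
\]
Its slopes lie in $[3\kappa^2,3]$. We have $a(t)=g(t)$ because $\dot g\le v$. We have $a(s)=b$ for all large $t$ because $\dot g\ge\beta>3\kappa^2$.

By \eqref{sides}, the first line in the minimum stays in $G(\tau)$, at distance at least $r+\frac\sigma{10}(\tau-s)$ from both $\xi_i(\tau)$. If $\xi_i$ lies to the left of $G$, the second line exceeds $\xi_i(\tau)$ by at least $r+\frac\sigma{10}(t-\tau)$. Consequently
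\[
|a(\tau)-\xi_i(\tau)|\ge r+\frac\sigma{10}\min\{\tau-s,\ t-\tau\},\qquad i=1,2,
\]
and $\int_s^t\rho(\tau,a(\tau))\,d\tau\lesssim\sigma^{-1}e^{-\kappa r}$. Letting $t\to+\infty$ in \eqref{mono:J}, we obtain
\begin{equation}\label{key}
\ell:=\limsup_{t\to+\infty}J(t,g(t))\le J(s,b)+C\sigma^{-1}e^{-\kappa r}\qquad\text{for all large $s$ and all $b\in G(s)$}.
\end{equation}

\smallskip
\noindent\emph{Second step: the gaps empty.} We integrate \eqref{mono:a} in $a$ from $g(s)$ to $b$. Since $\int_{G(s)}\rho(s,a)\,da\lesssim e^{-\kappa r}$, estimate \eqref{key} gives
\[
\frac12\int_{g(s)}^bD_1(s,a)\,da\le J(s,g(s))-J(s,b)+Ce^{-\kappa r}\le J(s,g(s))-\ell+C\sigma^{-1}e^{-\kappa r}.
\]
We let $b\to\sup G(s)$ and then $s\to+\infty$. By the definition of $\ell$,
\[
\limsup_{s\to+\infty}\int_{G(s)}D_1(s,a)\,da\lesssim\sigma^{-1}e^{-\kappa r}.
\]
For $\xi\in G(s)$ we have $\int_{G(s)}\psi'(\xi-a)\,da\ge\psi(1)-\psi(0)$. By Fubini's theorem, after summing over the three gaps,
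\begin{equation}\label{slab}
\limsup_{t\to+\infty}\|u(t)\|_{H^1(\Omega_\nu(t))}^2\lesssim\sigma^{-1}e^{-\kappa r}.
\end{equation}

\smallskip
\noindent\emph{Third step: from slabs to balls.} We claim that, for large $t$, $\Omega(t,r)$ is covered by the sets $\Omega_\nu(t)$ with
\[
\nu\in\{\be_1\}\cup\big\{\be_1\pm\be_j,\ \be_1\pm\tfrac23\be_j:\ 2\le j\le d\big\}.
\]
Let $\bx\in\Omega(t,r)\setminus\Omega_{\be_1}(t)$. Then $|x-z_i|<r$ for some $i$; let $i'$ be the other index. Since $|\bx-\bz_i|\ge5r$ and $d\le3$, there are $j\ge2$ and a sign such that $\pm\be_j\cdot(\bx-\bz_i)\ge3r$. With this sign, let $\nu_1=\be_1\pm\be_j$ and $\nu_2=\be_1\pm\frac23\be_j$. For $n=1,2$ we have $\nu_n\cdot(\bx-\bz_i)\ge r$. In particular $\nu_n\cdot\bx\ge\nu_n\cdot\bz_i\ge\beta t$ for large $t$, by \eqref{speed}.

If $\bx$ belonged to neither $\Omega_{\nu_1}(t)$ nor $\Omega_{\nu_2}(t)$, we would therefore have $|\nu_n\cdot(\bx-\bz_{i'})|<r$ for $n=1,2$. As $\be_1=3\nu_2-2\nu_1$, this would give $|x-z_{i'}|<5r$, and so $z_1-z_2<6r$. By \eqref{main:sep}, this is false for large $t$. The claim is proved, and Proposition \ref{conc} follows from \eqref{slab}. \qed

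\appendix

\section{Proof of Remark \ref{rema:printed} (a)}\label{app}

Take $u(0)=R_1+R_2$ exactly, where $R_i=Q_{c_i}(\cdot-\bz_i^0)$ and $Z$ is large and fixed. Every small $\alpha>0$ is then admissible, while the limiting velocities in (ii) are determined by $u$. A bound $|c_i(t)-c_i|\le A\alpha$ would thus force $c_i^+=c_i$ for $i=1,2$. We show that this is impossible.

Consider the conserved quantity $S=2E+c_1M$. By \eqref{wconv},
\[
S(u(t))=\sum_iS(Q_{c_i^+})+S(\eta(t))+o(1)\qquad\text{as }t\to+\infty.
\]
Since $\eta$ is small in $H^1$, we have $S(\eta)\ge0$, and so $S(u(0))\ge\sum_iS(Q_{c_i^+})$. On the other hand, the equation $-\Delta R_1+c_1R_1=R_1^2$ gives
\[
S(u(0))=\sum_iS(Q_{c_i})-2\int R_1R_2^2<\sum_iS(Q_{c_i}).
\]
Hence $(c_1^+,c_2^+)\ne(c_1,c_2)$.

\end{document}
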